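\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rest}{\lfloor}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The measures with Riesz transform in $L^p$]{The measures with Riesz transform in $L^p$:\\ the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite measure in $\R^{n+1}$, with $n$-dimensional Riesz transform $\RR\mu$, upper density $\theta^*_\mu$, and Jones--Wolff potential $U_\mu$. D\k{a}browski and Tolsa compared $\RR\mu$ and $U_\mu$ in $L^2(\mu)$. Assuming only a qualitative integrability condition, we show that
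$$\|U_\mu\|_{L^p(\mu)}\approx\|\pv\RR\mu\|_{L^p(\mu)}+\|\theta_\mu^*\|_{L^p(\mu)}$$
holds for a finite $p>0$ if and only if $p>p_n$, where $p_n<1$ is the critical exponent of a Jensen inequality for $\RR\mu$. In the plane $p_1=0$, so that every exponent is allowed. For $n\ge2$ we have $1/16\le p_n\le (n-1)/n$, and a weak type estimate holds at $p_n$. When $p>1$, one of the components of $\RR\mu$ can be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K(x)=x/|x|^{n+1}$. The $n$-dimensional Riesz transform of a finite measure $\mu$ in $\R^{n+1}$ and its truncations are
$$\RR\mu(x)=\int K(x-y)\,d\mu(y),\qquad \RR_\ve\mu(x)=\int_{|x-y|>\ve}K(x-y)\,d\mu(y).$$
As usual, $\RR_*\mu=\sup_{\ve>0}|\RR_\ve\mu|$ and $\pv\RR\mu=\lim_{\ve\to0}\RR_\ve\mu$. This paper is about the exponents $p$ for which the size of $\pv\RR\mu$ in $L^p(\mu)$ can be read from the geometry of $\mu$.

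The geometric quantities involved are the densities
$$\theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad \cM_n\mu(x)=\sup_{r>0}\theta_\mu(x,r),\qquad \theta_\mu^*(x)=\limsup_{r\to0}\theta_\mu(x,r),$$
and the coefficients
$$\beta_{\mu,2}(x,r)^2=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\mu(y),$$
where $L$ runs over the affine hyperplanes. They are combined in the square function $S_\mu$ and the Jones--Wolff potential $U_\mu$:
$$S_\mu(x)=\left(\int_0^\infty\beta_{\mu,2}(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\right)^{1/2},\qquad U_\mu=\cM_n\mu+S_\mu.$$

D\k{a}browski and Tolsa \cite[Theorem 1.1]{DT2} proved that, if $\cM_n\mu\le\theta_0$ on $\supp\mu$ and $\RR_*\mu\in L^1(\mu)$, then
\begin{equation}\label{eqDT}
\|S_\mu\|_{L^2(\mu)}^2\lesssim\|\pv\RR\mu\|_{L^2(\mu)}^2+\theta_0^2\,\|\mu\|.
\end{equation}
This estimate first appeared in \cite{DT1}, under a Wolff energy condition which was removed in \cite{To2}. It extends the solution of the codimension one David--Semmes problem \cite{NToV1}, and its converse is due to Azzam and Tolsa \cite{AT} in the plane and to Girela-Sarri\'on \cite{Gi} in general. More recently, Tolsa \cite{To3} obtained a local version of \eqref{eqDT}, again in $L^2(\mu)$, where $\theta_0$ is replaced by $\theta_\mu^*$ and the maximal density is added to the left hand side.

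We extend these results to the largest possible range of finite exponents, which turns out to reach below $p=1$. Denote by $\cB$ the class of finite measures with bounded density with respect to Lebesgue measure. Consider the inequality
\begin{equation}\label{eqJ}
\int|v+\RR\mu|^q\,d\mu\ge|v|^q\,\|\mu\|\qquad\text{for all $\mu\in\cB$ and $v\in\R^{n+1}$}.
\end{equation}
It holds for $q=1$, because $\int\RR\mu\,d\mu=0$ by antisymmetry. We let $p_n$ be the infimum of the exponents $q>0$ for which it holds. By H\"older's inequality and continuity in $q$, \eqref{eqJ} is true for every $q>0$ with $q\ge p_n$.

\begin{theorem}\label{teo1}
The exponent $p_n$ has the following properties.
\begin{itemize}
\item[(a)] Let $p_n<p<\infty$, and let $\mu$ be a finite measure in $\R^{n+1}$ such that
\begin{equation}\label{eqH}
\RR_*\mu+\cM_n\mu\in L^t(\mu)\quad\text{for some $t>p_n$}.
\end{equation}
Then $\pv\RR\mu$ exists $\mu$-a.e.\ and
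\begin{equation}\label{eqmain}
\|U_\mu\|_{L^p(\mu)}\approx\|\pv\RR\mu\|_{L^p(\mu)}+\|\theta_\mu^*\|_{L^p(\mu)},
\end{equation}
with constants depending only on $n$ and $p$.
\item[(b)] If $0<p\le p_n$, the estimate $\lesssim$ in \eqref{eqmain} fails, even in the class $\cB$.
\item[(c)] We have $p_1=0$, and $\frac1{16}\le p_n\le\frac{n-1}n$ for $n\ge2$.
\end{itemize}
\end{theorem}

So \eqref{eqmain} holds for all $0<p<\infty$ in the plane, and for all $(n-1)/n<p<\infty$ in any dimension. At the two ends of the range we have the following substitutes, where we write
$$h_\mu=|\pv\RR\mu|+\theta_\mu^*.$$

\begin{theorem}\label{teo2}
Let $\mu$ be a finite measure in $\R^{n+1}$ satisfying \eqref{eqH}, and let $\lambda>0$. If $n\ge2$, then
\begin{equation}\label{eqweak}
\mu(\{U_\mu>\lambda\})\le \frac{C}{\lambda^{p_n}}\int h_\mu^{p_n}\,d\mu.
\end{equation}
Also, for every $n\geq1$,
\begin{equation}\label{eqmax}
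\mu(\{\RR_*\mu+\cM_n\mu>C\lambda\})\le\frac C\lambda\int_{\{h_\mu>\lambda\}}h_\mu\,d\mu.
\end{equation}
The constant $C$ depends only on $n$.
\end{theorem}

For $p>1$ one component of the transform is superfluous. Write $\RR=(\RR',\RR^{n+1})$, where $\RR'$ consists of the first $n$ components.

\begin{theorem}\label{teo3}
Let $1<p<\infty$, and let $\mu$ be a finite measure in $\R^{n+1}$ such that $\RR'_*\mu+\cM_n\mu\in L^p(\mu)$. Then \eqref{eqmain} holds with $\RR'$ in place of $\RR$.
\end{theorem}

For $n=1$ and $p=2$, the fact that one component suffices is known from the curvature method; see \cite{CMPT}.

\begin{rem}
The assumptions of \eqref{eqDT} imply \eqref{eqH} and $\theta_\mu^*\le\theta_0$, so Theorem \ref{teo1} contains \eqref{eqDT}. The condition \eqref{eqH} is automatic when the left hand side of \eqref{eqmain} is finite (Lemma \ref{lemcomp}). It cannot be relaxed to finiteness $\mu$-a.e., even for $p=2$ and measures with polynomial growth (Section \ref{secwalk}).
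\end{rem}

\begin{rem}
The term $\theta_\mu^*$ vanishes for $\mu\in\cB$, but it cannot be deleted from Theorem \ref{teo1}. Let $n=1$, $f(z)=(z^2-1)^{-1/2}$, and let $\mu_\delta$ be the probability measure on the real line with density $\pi^{-1}|\operatorname{Im}f(x+i\delta)|$. Then $|\pv\RR\mu_\delta(x)|=|\operatorname{Re}f(x+i\delta)|$ has norm $\frac1{2\pi}\int|\operatorname{Im}f^2(x+i\delta)|\,dx\le\frac12$ in $L^1(\mu_\delta)$. As $\delta\to0$, it tends to $0$ locally uniformly in $(-1,1)$, and hence in $L^p(\mu_\delta)$ for $p<1$. On the other hand, $\|\cM_n\mu_\delta\|_{L^p(\mu_\delta)}\gtrsim1$ and $\|\cM_n\mu_\delta\|_{L^1(\mu_\delta)}\to\infty$.
\end{rem}

\begin{rem}
For $n\ge2$ we have not been able to compute the numerical value of $p_n$. Our arguments use harmonicity, and they do not apply in higher codimension, where the David--Semmes problem has been solved in \cite{OAI}.
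\end{rem}

Let us outline the proof. The starting point is a Jensen inequality (Theorem \ref{teojensen}): if $G(\nabla u)$ is subharmonic for every harmonic $u$, then
$$\int G(\RR\mu)\,d\mu\ge G(0)\,\|\mu\|\qquad\text{for all }\mu\in\cB.$$
We obtain it by a variant of the variational argument of Eiderman, Nazarov, and Volberg \cite{ENV}, which is also used in \cite{JNRT} and \cite{DT1}. Together with the subharmonicity theorem of Stein and Weiss \cite{SW}, it gives $p_n\le(n-1)/n$.

The main step is to turn \eqref{eqJ}, for some $q<1$, into a maximal inequality. We apply it to $\mu+s\sigma$, where $s$ is a small constant and $\sigma$ is an auxiliary measure placed where $\RR\mu$ is large. Since $|v|^q$ is not convex, adding $s\sigma$ produces a negative term of order $s$, and only the values of $\RR\mu$ on $\supp\mu$ can compensate for it. In this way we control $\RR_*\mu+\cM_n\mu$ with no corona decomposition. The theorem of \cite{DT2} enters only in Section \ref{seccomp}, where $\RR_*\mu+\cM_n\mu$ is compared with $U_\mu$ by good $\lambda$ inequalities.

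In the opposite direction, a single counterexample to \eqref{eqJ} can be inserted at smaller and smaller scales so as to make $\RR\mu$ arbitrarily small in $L^q(\mu)$. This scheme is modelled on Wolff's construction of harmonic gradients \cite{Wo}.

Throughout, balls are open, and measures are finite and, unless called signed, positive. The notation $a\lesssim b$ stands for $a\le Cb$, with $C$ depending at most on $n$ and on the exponents under consideration, and $a\approx b$ stands for the two-sided bound.

\section{The maximal operator $\cN$ and the approximating measures $\mu^\lambda$}

\subsection{Known results}
We say that a measure $\sigma$ is \emph{$\lambda$-good} if $\cM_n\sigma\le\lambda$ everywhere and the operators $f\mapsto\RR_\ve(f\sigma)$ have norm at most $\lambda$ in $L^2(\sigma)$ for all $\ve>0$. Restrictions of $\lambda$-good measures are $\lambda$-good. For a signed measure $\nu$ we set $\cM_n\nu=\cM_n|\nu|$.

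\begin{theorem}\label{teoknown}
Let $\sigma$ be a measure in $\R^{n+1}$ and $\lambda>0$.
\begin{itemize}
\item[(a)] If $\RR_*\sigma+\cM_n\sigma\le\lambda$ everywhere, then $\sigma$ is $C\lambda$-good and $\pv\RR\sigma$ exists $\sigma$-a.e.
\item[(b)] If $\sigma$ is $\lambda$-good, then $\sigma(\{\RR_*\nu+\cM_n\nu>t\})\lesssim\lambda\|\nu\|/t$ for every signed measure $\nu$ and every $t>0$.
\item[(c)] If $\sigma$ is $\lambda$-good, then $\int S_\sigma^2\,d\sigma\lesssim\lambda^2\|\sigma\|$.
\item[(d)] If $U_\sigma\le\lambda$ $\sigma$-a.e., then $\sigma$ is $C\lambda$-good.
\end{itemize}
\end{theorem}

Parts (a) and (b) belong to the non-homogeneous theory of Nazarov, Treil, and Volberg; see \cite{NTrV} and \cite[Chapters 2 and 5]{To1}. For the principal values, see \cite{NToV2} and the comments after Theorem 1.1 in \cite{DT2}. Parts (c) and (d) follow from the two implications of \cite[Theorem 1.2]{DT2}, the second of which comes from \cite{AT} and \cite{Gi}.

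\subsection{The operator $\cN$}
For a signed measure $\nu$, the integral defining $\RR\nu$ converges absolutely Lebesgue-a.e.\ and gives a locally integrable function. We set
$$\cN\nu(x)=\sup_{r>0}\fint_{B(x,r)}|\RR\nu(y)|\,dy,\qquad P_\nu(x,r)=\sum_{k\ge1}2^{-k}\,\theta_{|\nu|}(x,2^kr).$$
The function $\cN\nu$ is lower semicontinuous, and it is subadditive in $\nu$. If $\mu\in\cB$, then $\RR\mu$ is continuous and vanishes at infinity, and $|\RR\mu|\le\cN\mu\le\|\RR\mu\|_\infty$.

\begin{lemma}\label{lemN}
Let $a=1+\frac1{2n}$. For every signed measure $\nu$,
\begin{equation}\label{eqosc}
\left(\fint_{B(x,r)}|\RR\nu(y)-\RR_{2r}\nu(x)|^a\,dy\right)^{1/a}\lesssim P_\nu(x,r)\le\cM_n\nu(x),
\end{equation}
and so $\cN\nu\lesssim\RR_*\nu+\cM_n\nu$. For a positive measure $\mu$,
\begin{equation}\label{eqN}
\cN\mu\approx\RR_*\mu+\cM_n\mu.
\end{equation}
Further, if $0<\cN\mu(x)<\infty$, there is a ball centered at $x$ in which the set $\{|\RR\mu|>\frac14\cN\mu(x)\}$ takes up a proportion at least $c(n)>0$ of the volume.
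\end{lemma}

\begin{proof}
Let $\nu_1$ be the restriction of $\nu$ to $\overline{B(x,2r)}$ and $\nu_2=\nu-\nu_1$. Since $an<n+1$, Minkowski's inequality bounds the $L^a$ average of $\RR\nu_1$ over $B(x,r)$ by $C\|\nu_1\|r^{-n}$. Since $|\nabla K(z)|\lesssim|z|^{-n-1}$, we have $|\RR\nu_2(y)-\RR_{2r}\nu(x)|\lesssim P_\nu(x,r)$ for $y\in B(x,r)$. This proves \eqref{eqosc}.

The divergence of $K$ is a positive multiple of $\delta_0$. Testing $\operatorname{div}\RR\mu$ against a bump function, we get $\mu(B(x,r))\lesssim r^{-1}\int_{B(x,2r)}|\RR\mu|\,dy$. Thus $\cM_n\mu\lesssim\cN\mu$, and then $\RR_*\mu\lesssim\cN\mu$ by \eqref{eqosc}.

Finally, take a ball centered at $x$ where the average of $|\RR\mu|$ is at least $\frac12\cN\mu(x)$. By \eqref{eqosc} and \eqref{eqN}, its $L^a$ average there is at most $C\cN\mu(x)$. The last assertion follows by H\"older's inequality.
\end{proof}

Since $\beta_{\mu,2}^2\le\theta_\mu$, we have $\cN\mu(x)+U_\mu(x)\lesssim\int|x-y|^{-n}d\mu(y)$, and the last function is in weak $L^{(n+1)/n}(\R^{n+1})$. So the sets $\{\cN\mu>\lambda\}$ and $\{S_\mu>\lambda\}$ have finite volume for each $\lambda>0$.

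\subsection{The measures $\mu^\lambda$}
Given $\mu$ and $\lambda>0$, consider the non-empty closed set $F=\{\cN\mu\le\lambda\}$. For $y\in F$ let $m_y=\delta_y$. For $y\notin F$ let $m_y$ be the uniform probability measure on $B(y,\frac12\dist(y,F))$. We define
$$\mu^\lambda=\int m_y\,d\mu(y).$$

\begin{lemma}\label{lemstop}
The measure $\mu^\lambda$ satisfies the following.
\begin{itemize}
\item[(a)] $\mu^\lambda\rest_F=\mu\rest_F$ and $\mu^\lambda(F^c)=\mu(F^c)$.
\item[(b)] For $x\in F$ and $r>0$ we have $\mu^\lambda(B(x,r))\le\mu(B(x,2r))$,
$$\theta_\mu(x,r)\lesssim\theta_{\mu^\lambda}(x,2r),\qquad\beta_{\mu,2}(x,r)\lesssim\beta_{\mu^\lambda,2}(x,2r),$$
and
\begin{equation}\label{eqdiff}
|\RR_r\mu^\lambda(x)-\RR_r\mu(x)|\lesssim r^{-n}\mu(B(x,3r)\setminus F).
\end{equation}
In particular, $\cN\mu^\lambda\approx\cN\mu$ on $F$.
\item[(c)] $\cN\mu^\lambda\lesssim\lambda$ everywhere, and so $\mu^\lambda$ is $C\lambda$-good.
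\item[(d)] If $\mu\in\cB$, then $\mu^\lambda\in\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. If $x\in F$ and $z\in\supp m_y$, then
$$\tfrac12|x-y|\le|x-z|\le\tfrac32|x-y|.$$
This gives the first two inequalities in (b). The third follows because $m_y$ has barycenter $y$ and $\dist(\cdot,L)^2$ is convex. If $|x-y|>2r$, then $\RR_rm_y(x)=K(x-y)$, by the mean value property of $K$. For the remaining $y$, the difference $\RR_rm_y(x)-\RR_r\delta_y(x)$ has modulus at most $2r^{-n}$, and it vanishes if $y\in F$. So \eqref{eqdiff} holds, and the last claim in (b) follows from \eqref{eqN}.

It remains to prove (c) for $x\notin F$. Let $d=\dist(x,F)=|x-x'|$, with $x'\in F$. If $m_y$ charges $B(x,d/2)$, then $d/3\le\dist(y,F)\le3d$ and $y\in B(x',3d)$. So in $B(x,d/2)$ the measure $\mu^\lambda$ has density at most
$$C\,d^{-n-1}\mu(B(x',3d))\lesssim\lambda/d.$$
The left hand side is bounded independently of $x$ when $\mu\in\cB$, which proves (d). Using this density bound at distances smaller than $d/2$, and $\cM_n\mu^\lambda(x')\lesssim\lambda$ at larger distances, we obtain
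$$\cM_n\mu^\lambda(x)\lesssim\lambda,\qquad|\RR_r\mu^\lambda(x)-\RR_{2\max(r,d)}\mu^\lambda(x')|\lesssim\lambda\quad\text{for all $r>0$}.$$
Now (c) follows from (b), \eqref{eqN}, and Theorem \ref{teoknown}(a).
\end{proof}

\begin{rem}\label{rempv}
The right hand side of \eqref{eqdiff} tends to $0$ as $r\to0$ at every $\mu$-density point of $F$. Hence, by Theorem \ref{teoknown}(a), $\pv\RR\mu$ exists $\mu$-a.e.\ in $\{\cN\mu<\infty\}$.
\end{rem}

\section{The comparison between $\cN\mu$ and the Jones--Wolff potential}\label{seccomp}

\begin{lemma}\label{lemcomp}
For every measure $\mu$ and every $0<p<\infty$,
$$\|U_\mu\|_{L^p(\mu)}\approx\|\cN\mu\|_{L^p(\mu)},\qquad\|U_\mu\|_{L^{p,\infty}(\mu)}\approx\|\cN\mu\|_{L^{p,\infty}(\mu)}.$$
\end{lemma}

\begin{proof}
We will find $A=A(n)\geq1$ such that, for all $\lambda>0$ and all small $\ve>0$,
\begin{align}
\mu(\{S_\mu>A\lambda,\ \cN\mu\le\ve\lambda\})&\lesssim\ve^2\mu(\{S_\mu>\lambda\}),\label{eqgl1}\\
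\mu(\{\cN\mu>A\lambda,\ U_\mu\le\ve\lambda\})&\lesssim\ve\,\mu(\{\cN\mu>\lambda\}).\label{eqgl2}
\end{align}
Since $\cM_n\mu\lesssim\cN\mu$, this implies the lemma. Indeed, one integrates against $\lambda^{p-1}d\lambda$ over $(0,T)$, absorbs the right hand side (which is finite because $\mu$ is), and lets $T\to\infty$. For the weak norms one takes suprema instead.

We use the following covering. Let $\Omega$ be an open set of finite volume, $E\subset\Omega$, and $d(x)=\dist(x,\Omega^c)$. By the $5r$-covering theorem, $E$ is covered by balls $B_i=B(x_i,r_i)$, with $x_i\in E$ and $r_i=d(x_i)/10$, such that the balls $\frac15B_i$ are disjoint. Since $6r_i\le d\le14r_i$ on $4B_i$, the balls $4B_i$ lie in $\Omega$ and have bounded overlap. Thus
\begin{equation}\label{eqcover}
\sum_i\mu(4B_i)\lesssim\mu(\Omega).
\end{equation}

\smallskip
\emph{Proof of \eqref{eqgl1}.} For $r\ge\delta$ we have $B(x,r)\subset B(x',\kappa r)$, with $\kappa=1+|x-x'|/\delta$. Therefore
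\begin{equation}\label{eqfar}
\int_\delta^\infty\beta_{\mu,2}(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\le\kappa^{2n+2}\,S_\mu(x')^2.
\end{equation}
In particular $S_\mu$ is lower semicontinuous, and $\Omega=\{S_\mu>\lambda\}$ is open. Let $E$ be the set on the left of \eqref{eqgl1}, and let $x\in E\cap B_i$. By \eqref{eqfar}, the radii $r\ge d(x)$ contribute at most $4^{n+1}\lambda^2$ to $S_\mu(x)^2$. The radii in $[r_i/2,d(x)]$ contribute at most $C\cM_n\mu(x)^2\lesssim\ve^2\lambda^2$. Put $\sigma_i=\mu^{\ve\lambda}\rest_{2B_i}$. If $A\ge2^{n+2}$ and $\ve$ is small, Lemma \ref{lemstop}(b) gives
$$\lambda^2\le\int_0^{r_i/2}\beta_{\mu,2}(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\lesssim S_{\sigma_i}(x)^2.$$
The measure $\sigma_i$ is $C\ve\lambda$-good and coincides with $\mu$ on $E\cap B_i$. So, by Theorem \ref{teoknown}(c),
$$\lambda^2\mu(E\cap B_i)\lesssim\int S_{\sigma_i}^2\,d\sigma_i\lesssim\ve^2\lambda^2\|\sigma_i\|\le\ve^2\lambda^2\mu(4B_i).$$
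Summing by means of \eqref{eqcover}, we get \eqref{eqgl1}.

\smallskip
\emph{Proof of \eqref{eqgl2}.} Now let $\Omega=\{\cN\mu>\lambda\}$ and let $E$ be the set on the left of \eqref{eqgl2}. For $x\in E\cap B_i$, take $x'\notin\Omega$ with $|x-x'|=d(x)$. For every $r>0$,
$$|\RR_r(\mu\rest_{(2B_i)^c})(x)-\RR_{2\max(r,d(x))}\mu(x')|\lesssim\cM_n\mu(x)\le\lambda.$$
Since $\RR_*\mu(x')\lesssim\lambda$, we infer that $\cN(\mu\rest_{(2B_i)^c})(x)\le C_1\lambda$. If $A\ge C_1+1$, then $\cN(\mu\rest_{2B_i})(x)>\lambda$. By Theorem \ref{teoknown}(d), $\mu\rest_E$ is $C\ve\lambda$-good. So Theorem \ref{teoknown}(b) gives $\mu(E\cap B_i)\lesssim\ve\,\mu(2B_i)$, and we conclude again by \eqref{eqcover}.
\end{proof}

\section{The variational argument and the Jensen inequality}

We call a continuous function $G:\R^{n+1}\to\R$ \emph{admissible} if $G(\nabla u)$ is subharmonic whenever $u$ is harmonic in an open subset of $\R^{n+1}$.

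\begin{theorem}\label{teojensen}
If $G$ is admissible and $\mu\in\cB$, then
$$\int G(\RR\mu)\,d\mu\ge G(0)\,\|\mu\|.$$
\end{theorem}

\begin{proof}
Translates of $G$ are admissible, as one sees by adding a linear function to $u$. Hence so are its mollifications, and we may assume that $G$ is smooth, and then that $G(0)=0$. We may also assume that $\mu$ has compact support, because $\RR(\mu\rest_{B(0,k)})\to\RR\mu$ pointwise and boundedly.

Suppose that $\int G(\RR\mu)\,d\mu<0$. Choose $\ve>0$ so that the functional
$$\Phi(\tau)=\int G(\RR\tau)\,d\tau+2\ve\,\|\tau\|$$
is negative at $\mu$. We minimize $\Phi$ among the measures $\tau=g\mu$ with $0\le g\le1$. If $g_k\to g$ weak-$*$ in $L^\infty(\mu)$, then $\RR(g_k\mu)\to\RR(g\mu)$ pointwise and boundedly, since the functions $K(x-\cdot)$ are bounded in $L^1(\mu)$. So $\Phi(g_k\mu)\to\Phi(g\mu)$, and a minimizer $\tau$ exists. It is not zero because $\Phi(\tau)<0$.

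Consider the continuous function
$$W(x)=G(\RR\tau(x))+\int\nabla G(\RR\tau(y))\cdot K(y-x)\,d\tau(y).$$
For every Borel set $E$, minimality and Fubini's theorem give
$$0\le\frac d{ds}\,\Phi\big((1-s\chi_E)\tau\big)\Big|_{s=0+}=-\int_E(W+2\ve)\,d\tau.$$
Hence $W\le-2\ve$ on $\supp\tau$. Away from $\supp\tau$, the field $\RR\tau$ is the gradient of a harmonic function and the integral term in $W$ is harmonic. So $W$ is subharmonic there. Consequently $V=\max(W,-\ve)$ is subharmonic in all of $\R^{n+1}$, being constant near $\supp\tau$.

Since $G(0)=0$, we have $V(x)=O(|x|^{-n})$ as $x\to\infty$. Let $m(r)$ be the mean of $V$ over the sphere of radius $r$ about a fixed point of $\supp\tau$. Then $m(r)=-\ve$ for small $r$ and $m(r)=O(r^{-n})$ for large $r$, so $m$ is not constant. By subharmonicity, $r^nm'(r)$ is non-negative and non-decreasing. Therefore $m(2r)-m(r)\ge c\,r^{1-n}$ for some $c>0$ and all large $r$. This contradicts $m(r)=O(r^{-n})$.
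\end{proof}

By the theorem of Stein and Weiss \cite{SW}, the function $|\cdot|^q$ is admissible when $q>0$ and $q\ge(n-1)/n$. Applying Theorem \ref{teojensen} to its translates we get \eqref{eqJ} for these exponents. Thus
\begin{equation}\label{equpper}
p_n\le\frac{n-1}n.
\end{equation}

\section{The Main Lemma}

For $t\ge0$ we put
$$\omega_q(t)=\min(t^2,t^q)\quad\text{if $0<q<1$},\qquad\omega_1(t)=\max(t-1,0).$$

\begin{mlemma}\label{mainlemma}
Let $q\in(0,1]$ with $q\ge p_n$. For all $\mu\in\cB$ and $\lambda>0$,
$$\mu(\{\cN\mu>C\lambda\})\le C\int\omega_q\big(|\RR\mu|/\lambda\big)\,d\mu,$$
where $C$ depends only on $n$ and $q$.
\end{mlemma}

\subsection{The auxiliary measure $\sigma$}
The next lemma is proved by dualizing a weak type inequality, in the manner of Davie and {\O}ksendal \cite{DO}.

\begin{lemma}\label{lemsigma}
Let $\mu\in\cB$ and $A>0$. There are a unit vector $e$ and a measure $\sigma\in\cB$ concentrated on
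$$O_e=\big\{x:\ |\RR\mu(x)|>A,\ \ e\cdot\RR\mu(x)>\tfrac12|\RR\mu(x)|\big\}$$
such that $\|\RR\sigma\|_\infty\le1$ and $\|\sigma\|=c\,A^{-1}\mu(\{\cN\mu>4A\})$, where $c=c(n)>0$.
\end{lemma}

\begin{proof}
Fix a finite set $I$ of unit vectors, depending only on $n$, such that the bounded open sets $O_e$, $e\in I$, cover $O=\{|\RR\mu|>A\}$. We discard the vectors for which $O_e$ is empty. If none is left, then $\cN\mu\le A$ and we take $\sigma=0$.

Let $\gamma_e$ be the supremum of $\|\sigma\|$ over the measures $\sigma\in\cB$ concentrated on $O_e$ with $\|\RR\sigma\|_\infty\le1$. It is positive, and it is finite because such measures satisfy $\cM_n\sigma\lesssim1$. In the space $C_0(\R^{n+1};\R^{n+1})$, the convex set
$$\{\RR\sigma:\ \sigma\in\cB\text{ is a probability measure concentrated on }O_e\}$$
does not meet the open ball of radius $1/\gamma_e$ about $0$. By the Hahn--Banach theorem there is a vector measure $\nu_e=(\nu_{e,1},\dots,\nu_{e,n+1})$ with $\|\nu_e\|=\gamma_e$ such that $\int\RR\sigma\cdot d\nu_e\ge1$ for all these probability measures. By Fubini's theorem,
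$$\int K(y-x)\cdot d\nu_e(y)\ge1\qquad\text{for Lebesgue-a.e.\ $x\in O_e$}.$$
Therefore $\sum_{e,j}|\RR\nu_{e,j}|\ge1$ a.e.\ in $O$.

Let $\Omega=\{\cN\mu>4A\}$. By the last assertion of Lemma \ref{lemN}, each $x\in\Omega$ is the center of a ball of which $O$ takes up a fixed proportion. So $\sum_{e,j}\cN\nu_{e,j}\gtrsim1$ on $\Omega$. Since $\mu^{4A}$ is $CA$-good, Lemma \ref{lemstop}(a) and Theorem \ref{teoknown}(b) yield
$$\mu(\Omega)=\mu^{4A}(\Omega)\lesssim A\sum_{e,j}\|\nu_{e,j}\|\lesssim A\max_e\gamma_e.$$
Choose $e$ with $\gamma_e$ maximal, take a competitor of mass at least $\gamma_e/2$, and multiply it by a suitable constant in $[0,1]$.
\end{proof}

\subsection{The functions $\Gamma_e$}

\begin{lemma}\label{lemGamma}
Let $q$ be as in Main Lemma \ref{mainlemma}. There are $A=A(n,q)\ge1$ and continuous functions $\Gamma_e:\R^{n+1}\to\R$, indexed by the unit vectors $e$, with the following properties.
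\begin{itemize}
\item[(i)] $\int\Gamma_e(\RR\tau)\,d\tau\ge0$ for all $\tau\in\cB$.
\item[(ii)] $\Gamma_e(a+b)+\Gamma_{-e}(a)\le A\big(\omega_q(|a|)+|b|^2\big)$ if $|b|\le\frac14$.
\item[(iii)] $\Gamma_e(a+b)\le-1$ if $|a|>A$, $e\cdot a>\frac12|a|$, and $|b|\le\frac14$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $q<1$, and set
$$\Gamma_e(a)=|e+a|^q-1-q\,e\cdot a.$$
Then (i) follows from \eqref{eqJ} and $\int\RR\tau\,d\tau=0$. For $|a|\le\frac14$, (ii) is given by Taylor's formula. For $|a|>\frac14$, the terms linear in $a$ cancel, and the left hand side of (ii) equals
$$|a+b+e|^q+|a-e|^q-2-q\,e\cdot b\le C|a|^q\lesssim\omega_q(|a|).$$
Finally, (iii) holds for large $A$ because $q<1$.

Suppose now that $q=1$. Let $\alpha=n/(n+1)$ and
$$H_e(a)=L\,(|a|^\alpha-4^\alpha)-e\cdot a,$$
with $L=L(n)$ so large that $H_e<0$ for $|a|\le3$ and $H_e>0$ for $|a|=5$. This function is admissible by \cite{SW}. Put $\Gamma_e=\max(H_e,0)$ for $|a|\le5$ and $\Gamma_e=H_e$ for $|a|\ge5$. Near every point, $\Gamma_e$ coincides with one of the admissible functions $H_e$ and $\max(H_e,0)$. So it is admissible, and (i) follows from Theorem \ref{teojensen}. The left hand side of (ii) vanishes for $|a|\le2$, and it is at most $C|a|\lesssim\omega_1(|a|)$ for $|a|>2$. Again, (iii) holds for large $A$ because $\alpha<1$.
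\end{proof}

\subsection{The proof of Main Lemma \ref{mainlemma}}
Replacing $\mu$ by $\mu/\lambda$, we assume that $\lambda=1$. Take $A$ from Lemma \ref{lemGamma}, and then $e$ and $\sigma$ from Lemma \ref{lemsigma}. Write
$$F=\{\cN\mu\le4A\},\qquad M=\mu(F^c),$$
so that $\|\sigma\|=cM/A$. The measure $\mu\rest_F$ is $CA$-good by Lemma \ref{lemstop}. Since $|\RR\sigma|\le\min(1,\cN\sigma)$, Theorem \ref{teoknown}(b) gives
\begin{equation}\label{eqRsigma}
\int|\RR\sigma|^2\,d\mu\le M+\int_0^12t\,\mu(F\cap\{\cN\sigma>t\})\,dt\lesssim M+A\|\sigma\|\lesssim M.
\end{equation}

Let $0<s\le\frac14$. We apply (i) to $\Gamma_e$ and $\mu+s\sigma$, and also to $\Gamma_{-e}$ and $\mu$. Adding the two inequalities and using (ii), (iii), and \eqref{eqRsigma}, we obtain
\begin{align*}
0&\le\int\big(\Gamma_e(\RR\mu+s\RR\sigma)+\Gamma_{-e}(\RR\mu)\big)\,d\mu+s\int\Gamma_e(\RR\mu+s\RR\sigma)\,d\sigma\\
&\le A\int\omega_q(|\RR\mu|)\,d\mu+CA\,s^2M-cA^{-1}s\,M.
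\end{align*}
Fix $s$, depending only on $n$ and $A$, so that $CAs\le\frac12cA^{-1}$. Then $M\lesssim\int\omega_q(|\RR\mu|)\,d\mu$. \qed

\section{The transference to general measures}

For a measure $\nu$, let $\nu_\ve\in\cB$ be its convolution with the uniform probability measure on $B(0,\ve)$, so that
\begin{equation}\label{eqmoll0}
\int g\,d\nu_\ve=\int\!\fint_{B(0,1)}g(x+\ve z)\,dz\,d\nu(x).
\end{equation}
For $|z|<1$, the vector $\RR\nu_\ve(x+\ve z)$ is the average of $\RR\nu$ over $B(x+\ve z,\ve)\subset B(x,2\ve)$. So \eqref{eqosc} gives
\begin{equation}\label{eqmoll1}
|\RR\nu_\ve(x+\ve z)-\RR_{4\ve}\nu(x)|\lesssim P_\nu(x,2\ve).
\end{equation}
Note that $\limsup_{\ve\to0}P_\nu(x,2\ve)\le\theta_\nu^*(x)$ whenever $\cM_n\nu(x)<\infty$. Also, $\RR\nu_\ve(\cdot+\ve z)\to\RR\nu$ in $L^1_{loc}$, and thus
\begin{equation}\label{eqmoll2}
\liminf_{\ve\to0}\cN\nu_\ve(x+\ve z)\ge\cN\nu(x).
\end{equation}

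\begin{lemma}\label{lemtrans}
Let $q\in(0,1]$ with $q\ge p_n$, and let $\mu$ be a measure such that $\cN\mu\in L^q(\mu)$. Then, for all $\lambda>0$,
\begin{equation}\label{eqtrans}
\mu(\{\cN\mu>C\lambda\})\le C\int\omega_q(h_\mu/\lambda)\,d\mu,
\end{equation}
with $C=C(n,q)$. Consequently,
\begin{equation}\label{eqLp}
\|\cN\mu\|_{L^p(\mu)}\le C(n,p,q)\,\|h_\mu\|_{L^p(\mu)}\qquad\text{if $q<p\le1$, or if $q=1<p<\infty$}.
\end{equation}
\end{lemma}

\begin{proof}
By Remark \ref{rempv}, $h_\mu$ is defined $\mu$-a.e. Fix $\Lambda>0$, and let $\nu=\mu^\Lambda$ and $F=\{\cN\mu\le\Lambda\}$. By Lemma \ref{lemstop}(c), $|\RR\nu_\ve|\lesssim\Lambda$ everywhere. For $\mu$-a.e.\ $x\in F$ and all $|z|<1$, Lemma \ref{lemstop}(b), \eqref{eqmoll1}, and \eqref{eqmoll2} give
$$\limsup_{\ve\to0}|\RR\nu_\ve(x+\ve z)|\lesssim h_\mu(x),\qquad\liminf_{\ve\to0}\cN\nu_\ve(x+\ve z)\gtrsim\cN\mu(x).$$
Apply Main Lemma \ref{mainlemma} to $\nu_\ve$, with a large constant multiple of $\lambda$ in place of $\lambda$. Write both sides as in \eqref{eqmoll0} and let $\ve\to0$. By Fatou's lemma and its reverse form for bounded functions,
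$$\mu(\{C\lambda<\cN\mu\le\Lambda\})\le C\int_F\omega_q(h_\mu/\lambda)\,d\mu+C\,\omega_q(\Lambda/\lambda)\,\mu(\{\cN\mu>\Lambda\}).$$
The last term tends to $0$ as $\Lambda\to\infty$, since $\omega_q(t)\le t^q$ and $\cN\mu\in L^q(\mu)$. This proves \eqref{eqtrans}. Integrating against $\lambda^{p-1}d\lambda$ we get \eqref{eqLp}, because $\int_0^\infty t^{-p-1}\omega_q(t)\,dt<\infty$ for these pairs of exponents.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo1}(a) and Theorem \ref{teo2}]
By \eqref{eqH} and \eqref{eqN}, $\cN\mu\in L^t(\mu)$ for some $t>p_n$. As $\mu$ is finite and $p_n<1$, we may assume that $t<1$. We observe first that, for any $p>0$,
\begin{equation}\label{eqboot}
h_\mu\in L^p(\mu)\quad\Longrightarrow\quad\cN\mu\in L^p(\mu).
\end{equation}
This is trivial for $p\le t$, and for $t<p\le1$ it follows from \eqref{eqLp} with $q=t$. For $p>1$, the previous case gives $\cN\mu\in L^1(\mu)$, and then we use \eqref{eqLp} with $q=1$.

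Let $p>p_n$ and $h_\mu\in L^p(\mu)$. By \eqref{eqboot}, we can apply \eqref{eqLp} with $q=(p+p_n)/2$ if $p\le1$, and with $q=1$ if $p>1$. So $\|\cN\mu\|_{L^p(\mu)}\lesssim\|h_\mu\|_{L^p(\mu)}$, with a constant depending only on $n$ and $p$. The converse estimate holds because $h_\mu\lesssim\cN\mu$. Now \eqref{eqmain} follows from Lemma \ref{lemcomp}.

For Theorem \ref{teo2} we may assume that the right hand sides are finite. Then \eqref{eqboot} allows us to use \eqref{eqtrans} with $q=1$, which gives \eqref{eqmax}, and with $q=p_n$, which together with Lemma \ref{lemcomp} gives \eqref{eqweak}. Here we used that $p_n>0$ for $n\ge2$, which is proved independently in Section \ref{seclower}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo3}]
Let $p^*=\max(p,\frac p{p-1})$ and, for $x,y$ in a Euclidean space,
$$\Psi(x,y)=p\,(1-1/p^*)^{p-1}\big(|y|-(p^*-1)|x|\big)\big(|x|+|y|\big)^{p-1}.$$
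Burkholder \cite{Bu} proved that $|y|^p-(p^*-1)^p|x|^p\le\Psi(x,y)$, and that $\Psi(f,g)$ is superharmonic whenever $f,g$ are vector valued harmonic functions with $|\nabla g|\le|\nabla f|$ (Hilbert--Schmidt norms). If $u$ is harmonic and $\nabla'=(\partial_1,\dots,\partial_n)$, then
$$|\nabla\partial_{n+1}u|^2=\sum_{j\le n}(\partial_j\partial_{n+1}u)^2+\Big(\sum_{j\le n}\partial_j^2u\Big)^2\le n\,|\nabla\nabla'u|^2.$$
So $G(a)=-\Psi(\sqrt n\,a',a_{n+1})$ is admissible, and Theorem \ref{teojensen} yields
$$\|\RR^{n+1}\tau\|_{L^p(\tau)}\le\sqrt n\,(p^*-1)\,\|\RR'\tau\|_{L^p(\tau)}\qquad\text{for all $\tau\in\cB$}.$$
By \eqref{eqLp}, it follows that $\|\cN\tau\|_{L^p(\tau)}\lesssim\|\RR'\tau\|_{L^p(\tau)}$. We take $\tau=\mu_\ve$. By \eqref{eqmoll1},
$$|\RR'\mu_\ve(x+\ve z)|\le|\RR'_{4\ve}\mu(x)|+CP_\mu(x,2\ve)\lesssim\RR'_*\mu(x)+\cM_n\mu(x),$$
and the last function is in $L^p(\mu)$. So \eqref{eqmoll0}, \eqref{eqmoll2}, and the two forms of Fatou's lemma give
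$$\|\cN\mu\|_{L^p(\mu)}\lesssim\big\|\limsup_{\ve\to0}|\RR'_\ve\mu|+\theta_\mu^*\big\|_{L^p(\mu)}<\infty.$$
In particular the principal values exist $\mu$-a.e. The converse estimate is pointwise, and Lemma \ref{lemcomp} finishes the proof.
\end{proof}

\section{The counterexamples}

\subsection{The proof of Theorem \ref{teo1}(b)}
Suppose first that $0<p<p_n$, so that \eqref{eqJ} fails for $q=p$. After truncating, multiplying by a constant, and dilating, we find a compactly supported probability measure $\tau\in\cB$, a unit vector $v$, and $\eta>0$ such that
$$\int|v+\RR\tau|^p\,d\tau=1-\eta.$$
Let $\cB_0$ be the class of measures in $\cB$ which are supported on $[0,1]^{n+1}$ and give mass $4^{-n-1}$ to each of its dyadic subcubes of side $1/4$. Every hyperplane is at distance at least $1/4$ from one of these subcubes. So $S_\mu\gtrsim1$ on $[0,1]^{n+1}$ for all $\mu\in\cB_0$, and it is enough to show that
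\begin{equation}\label{eqinf}
\inf_{\mu\in\cB_0}\int|\RR\mu|^p\,d\mu=0.
\end{equation}

Fix $\mu\in\cB_0$ and split $[0,1]^{n+1}$ into dyadic cubes $Q$ of a small side $\ell$, with centers $x_Q$. In this paragraph and the next, constants may depend on $\mu$ and $\tau$. Put $v_Q=\RR\mu(x_Q)$. If $|v_Q|<\ell^{1/2}$ or $\mu(Q)=0$, let $\tau_Q=\mu\rest_Q$. Otherwise, let $\tau_Q$ be the image of $\mu(Q)\,\tau$ by the map
$$T_Q(y)=x_Q+r_QO_Qy,\qquad r_Q=\big(\mu(Q)/|v_Q|\big)^{1/n},$$
where $O_Q$ is a rotation taking $v$ to $v_Q/|v_Q|$. In this case $r_Q\lesssim\ell^{1+\frac1{2n}}$, so $\supp\tau_Q\subset\frac12Q$ for small $\ell$. Moreover $v_Q+\RR\tau_Q(T_Qy)=|v_Q|\,O_Q(v+\RR\tau(y))$, and hence
\begin{equation}\label{eqgain}
\int|v_Q+\RR\tau_Q|^p\,d\tau_Q=(1-\eta)\,|v_Q|^p\,\mu(Q).
\end{equation}
For the cubes of the first kind, the left hand side of \eqref{eqgain} is $O(\ell^{p/2})\,\mu(Q)$.

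Let $\mu'=\sum_Q\tau_Q\in\cB_0$. If $x\in Q$ and $Q'\ne Q$, then
$$|\RR\tau_{Q'}(x)-\RR(\mu\rest_{Q'})(x)|\lesssim\frac{\ell^{n+2}}{|x_Q-x_{Q'}|^{n+1}}.$$
For cubes adjacent to $Q$ this holds because the two terms are either equal or both $O(\ell)$. For the other cubes it holds because the two measures have the same mass, which is $O(\ell^{n+1})$. The sum over $Q'$ is $O(\ell\log\frac1\ell)$. As $\RR\mu$ is uniformly continuous, we deduce that $\RR\mu'=v_Q+\RR\tau_Q+o(1)$ on $Q$, uniformly in $Q$, as $\ell\to0$. By \eqref{eqgain},
$$\lim_{\ell\to0}\int|\RR\mu'|^p\,d\mu'=(1-\eta)\int|\RR\mu|^p\,d\mu.$$
So the infimum in \eqref{eqinf} is at most $1-\eta$ times itself, and it vanishes.

It remains to treat $p=p_n>0$. We show that the estimate would improve itself, by a truncation argument like the one in \cite{Le}. Suppose that $\|\cN\mu\|_{L^p(\mu)}\lesssim\|\RR\mu\|_{L^p(\mu)}$ for all $\mu\in\cB$; by Lemma \ref{lemcomp}, this is equivalent to the estimate in question. Apply it to $\mu^\lambda\in\cB$. By Lemma \ref{lemstop}, on $\{\cN\mu\le\lambda\}$ we have $\RR\mu^\lambda=\RR\mu$ and $\cN\mu^\lambda\approx\cN\mu$, while $|\RR\mu^\lambda|\lesssim\lambda$ everywhere. Thus
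$$\int_{\{\cN\mu\le\lambda\}}(\cN\mu)^p\,d\mu\le C\int_{\{\cN\mu\le\lambda\}}|\RR\mu|^p\,d\mu+C\lambda^p\mu(\{\cN\mu>\lambda\}).$$
Integrate against $\delta\lambda^{-1-\delta}d\lambda$, with $0<\delta<p$. Since $|\RR\mu|\le\cN\mu$,
$$\int(\cN\mu)^{p-\delta}\,d\mu\le C\int|\RR\mu|^{p-\delta}\,d\mu+\frac{C\delta}{p-\delta}\int(\cN\mu)^{p-\delta}\,d\mu.$$
The last integral is finite, so for small $\delta$ it can be absorbed. Then the estimate holds in $\cB$ with the exponent $p-\delta<p_n$, which we have just ruled out. \qed

\subsection{The proof of Theorem \ref{teo1}(c)}\label{seclower}
In view of \eqref{equpper}, we only have to show that \eqref{eqJ} fails when $n\ge2$ and $0<q<1/16$. For $\tau\in\cB$ and $s\to0$, Taylor's formula and $\int\RR\tau\,d\tau=0$ give
$$\int|e_{n+1}+s\RR\tau|^q\,d\tau=\|\tau\|+\frac{qs^2}2\int\big(|\RR'\tau|^2-(1-q)|\RR^{n+1}\tau|^2\big)\,d\tau+O(s^3).$$
So \eqref{eqJ} fails for the measure $s\tau$ with $s$ small, provided that
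\begin{equation}\label{eqaniso}
\int|\RR'\tau|^2\,d\tau<(1-q)\int|\RR^{n+1}\tau|^2\,d\tau.
\end{equation}

Let $\rho\in C_c^\infty(\R^n)$ be non-negative and not identically zero. Denote by $R$ the classical vector Riesz transform in $\R^n$, with multiplier $-i\xi/|\xi|$, and by $\Pi_t$ the Poisson semigroup. The transform of the measure $\rho\,dx'$ on $\R^n\times\{0\}$, at the point $(x',t)$, is $c_n\big(\Pi_{|t|}R\rho(x'),\operatorname{sgn}(t)\,\Pi_{|t|}\rho(x')\big)$. Let $\tau$ have density $\delta^{-1}\rho(x')\chi_{(0,\delta)}(x_{n+1})$. Then, as $\delta\to0$,
$$\RR\tau(x',\delta t)\to c_n\big(R\rho(x'),(2t-1)\rho(x')\big)\quad\text{uniformly for $x'\in\R^n$, $0<t<1$}.$$
As $\int_0^1(2t-1)^2dt=\frac13$, \eqref{eqaniso} holds for small $\delta$ if
\begin{equation}\label{eqratio}
u(\rho):=\frac{\int|R\rho|^2\rho\,dx'}{\int\rho^3\,dx'}<\frac{1-q}3.
\end{equation}

Since $n\ge2$, there are unit vectors $\xi_1,\xi_2,\xi_3\in\R^n$ with sum zero. Put
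$$g(x')=-\frac13\sum_j\cos(\xi_j\cdot x'),\qquad\tilde g(x')=-\frac13\sum_j\xi_j\sin(\xi_j\cdot x').$$
Denote by $\langle\cdot\rangle$ the constant term of a trigonometric polynomial. Using $\xi_i\cdot\xi_j=-\frac12$ for $i\ne j$, one finds
$$\langle g\rangle=0,\quad\langle\tilde g\,(1+g)\rangle=0,\quad\langle g^2\rangle=\langle|\tilde g|^2\rangle=\frac16,\quad\langle g^3\rangle=-\frac1{18},\quad\langle|\tilde g|^2g\rangle=-\frac1{36}.$$
The functions $\rho_k(x')=\rho(x')(1+g(kx'))$ are non-negative. By dominated convergence on the Fourier side, $R\rho_k=R\rho+\rho\,\tilde g(k\,\cdot)+o(1)$ uniformly as $k\to\infty$. So, by the Riemann--Lebesgue lemma,
$$\int|R\rho_k|^2\rho_k\,dx'\to\int|R\rho|^2\rho\,dx'+\frac5{36}\int\rho^3\,dx',\qquad\int\rho_k^3\,dx'\to\frac{13}9\int\rho^3\,dx'.$$
Therefore $u_0=\inf_\rho u(\rho)$ satisfies $u_0\le\frac9{13}(u_0+\frac5{36})$, that is, $u_0\le\frac5{16}$. For $q<1/16$ we have $\frac5{16}<\frac{1-q}3$, and so \eqref{eqratio} holds for some $\rho$. \qed

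\subsection{The role of the integrability condition}\label{secwalk}

\begin{lemma}
There is a probability measure $\mu$ in $\R^2$ with $\cM_1\mu\le9$, such that $\RR_*\mu<\infty$, $|\pv\RR\mu|\le2$, and $\theta_\mu^*=0$ hold $\mu$-a.e., while $S_\mu\notin L^p(\mu)$ for every $p>0$.
\end{lemma}

\begin{proof}
We iterate the coated discs construction of Hashin and Shtrikman \cite{HS}. Fix disjoint discs $B(c_i,\rho_i)$, with $\rho_i\le1/10$, which fill the unit disc up to a null set. Then $\sum_i\rho_i^2=1$ and $\sum_i\rho_i^2c_i=0$. For a disc $D=B(z,r)$, let $m_D$ be the uniform measure on $D$ of mass $r$. We have $|\RR m_D|\le1$, and $\RR m_D(x)=(x-z)/r$ in $D$. The children of $D$ are the discs $D_i=B(z+rc_i,r\rho_i^2)$, and their coats are the discs $\widehat D_i=B(z+rc_i,r\rho_i)$.

Note that $\|m_{D_i}\|=m_D(\widehat D_i)$. So, by Newton's theorem, replacing $m_D$ by $\sum_im_{D_i}$ changes the Riesz transform only inside the coats. If the transform of the whole measure was $v_D+\RR m_D$ in $D$, for a constant vector $v_D$, then after the replacement it equals
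\begin{equation}\label{eqwalk}
v_{D_i}+\RR m_{D_i}\quad\text{in $\widehat D_i$},\qquad\text{where }v_{D_i}=v_D+c_i.
\end{equation}
Start from the unit disc, with $v_D=0$. If each child $D_i$ is chosen with probability $\rho_i^2$, the vectors $v_D$ perform a planar random walk with bounded steps of mean zero, which is recurrent by \cite{CF}. We stop replacing at the first disc for which $|v_D|<1$ and some ancestor $D'$ has $|v_{D'}|>2$. This happens almost surely. So the measures obtained converge weakly to the probability measure $\mu=\sum m_D$, where $D$ runs over the stopping discs.

By \eqref{eqwalk}, in a stopping disc $D$ the integral defining $\RR\mu$ converges absolutely and equals $v_D+\RR m_D$. This gives the three $\mu$-a.e.\ assertions.

Let $\Delta$ be a disc of radius $s$. If it meets a child $D_i$ whose coat has radius larger than $4s$, then $\Delta\subset\widehat D_i$, and we pass from $D$ to $D_i$. After finitely many steps we reach a disc $D=B(z,r)$ with $\mu(\Delta)=\mu(\Delta\cap D)$ such that either $D$ is a stopping disc or the coats of all its children which meet $\Delta$ lie in $9\Delta$. In both cases $\mu(\Delta)\le m_D(9\Delta)\le\min(r,81s^2/r)\le9s$.

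For any disc $D_i$ of the construction, \eqref{eqwalk} remains valid for $\RR\mu$ in $\widehat D_i\setminus\overline{D_i}$. So $\cN\mu\gtrsim|v_{D_i}|-1$ on $D_i$. Repeating the same non-zero step many times, we see that $\cN\mu\notin L^\infty(\mu)$. If $S_\mu$ were in $L^p(\mu)$ for some $p>0$, then \eqref{eqH} would hold by Lemma \ref{lemcomp}, and \eqref{eqmax} with $\lambda=2$ would give $\cN\mu\in L^\infty(\mu)$, a contradiction.
\end{proof}

\end{document}
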